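\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\clos}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\gker}{gker}
\DeclareMathOperator{\im}{im}
\newcommand{\w}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[On determining the Conley index of Poincar\'e maps]{On determining the Conley index of Poincar\'e maps from an arbitrary index pair of a discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B30; Secondary: 37B35}
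\keywords{Poincar\'e map; index pair; Conley index; shift equivalence; infinite cyclic covering}

\begin{abstract}
A formula for the homotopy Conley index of a Poincar\'e map of a local dynamical system $\phi$ is proved. Its data are an arbitrary index pair $(N,L)$ of a discretization $\phi^h$ and the lift $\w g$ of the index map to an infinite cyclic covering $(\w N,\w L)$. The theorem asserts that the index is represented by the deck transformation on the lower half of the mapping telescope of $\w g$. In homology, if the space of classes of $\w N/\w L$ fixed by $\w g$ is finite dimensional, the index is the deck transformation of that space. An earlier theorem of R.\,Srzednicki gives the homological index over a field, provided $\phi$ is rotating, the sections of $N$ and $L$ are ANRs, and their homology has a basis of $h$-movable contiguous cycles. The last two assumptions are removed here, and rotation is required only on average and only on the invariant set. We also extend the earlier theorem to arbitrary coefficient rings and find the necessary and sufficient condition under which its conclusion holds without movability.
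\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider a local dynamical system $\phi$ on a locally compact metrizable space $X$ and a continuous map $\theta\colon X\to\R/\Z$. If the angle $\theta$ grows along the trajectories, the system is called rotating, and the first return to $X_0=\theta^{-1}(0)$ defines the Poincar\'e map $\Pi$. An isolated invariant set $S$ of $\phi$ meets $X_0$ in an isolated invariant set $S_0$ of $\Pi$. The Conley index of $S_0$ is a tool for finding periodic trajectories and symbolic dynamics in $S$. Its homotopy version $\Con(S_0,\Pi)$ is a shift equivalence class of maps \cite{fr,sz}, and its homological version $CH(S_0,\Pi)$ is a conjugacy class of linear automorphisms (cf.\ \cite{m-leray}).

A direct computation of these invariants requires enclosures of $\Pi$, hence integration over a whole turn. It is much easier to enclose the map $\phi^h=\phi(\cdot,h)$ for a small $h>0$ and to find an index pair $(N,L)$ for it. The problem is to recover the index of $\Pi$ from such a pair. It was treated by Mrozek, Srzednicki, and Weilandt \cite{msw} for $T$-periodic equations with rational $T/h>1$, and by Srzednicki \cite{srz} for rotating systems. The main theorem of \cite{srz}, the most general answer known to us, assumes that the sections $N_0$ and $L_0$ are ANRs and that there are cycles $u_j$ such that
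\begin{itemize}
\item[(i)] the classes $[u_j]$ form a basis of $H(N_0,L_0)$ over a field,
\item[(ii)] $u_j$ is homologous to $\sum_ia_{ij}u_i$ along one turn in $(N,L)$,
\item[(iii)] the chains realizing (ii) stay in $(N,L)$ under $\phi^t$ for $t\in[0,h]$.
\end{itemize}
It asserts that $CH(S_0,\Pi)$ is the Leray reduction $RA$ of $A=[a_{ij}]$. Condition (iii), called $h$-movability, cannot be omitted (Example~\ref{ex:1}). On the other hand, such cycles need not exist, even for a hyperbolic periodic trajectory (Example~\ref{ex:2}).

We solve the problem for every index pair. Let $(\w N,\w L)$ be the infinite cyclic covering of $(N,L)$ induced by $\theta$, let $\sigma$ be the deck transformation, and let $\w g$ be the self-map of $\w N/\w L$ induced by $\phi^h$. Theorem~\ref{thm:main}, our main result, states that $\Con(S_0,\Pi)$ is represented by $\sigma$ acting on the lower half of the mapping telescope of $\w g$. If one step of $\phi^h$ makes less than a full turn, it is represented simply by $\sigma\w g$ on the lower half of $\w N/\w L$. In homology we get
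\begin{equation}
\label{eq:intro}
CH(S_0,\Pi)\cong\sigma_*|_{\ker(\id-\w g_*)}
\end{equation}
whenever the kernel is finite dimensional, and a similar formula in general. No regularity of $N$ and $L$ is assumed, and the step-size may depend on the point. The angle $\theta$ need not be monotone along the trajectories. It suffices that $S$ has some section in the class of $\theta$, and that section does not have to be known. The formula does require the map induced by one step of $\phi^h$; by Example~\ref{ex:1}, the sets $N$ and $L$ alone are not enough.

For finite complexes, \eqref{eq:intro} reduces to linear algebra in an explicit compact part of the covering (Corollary~\ref{cor:window}); we do not discuss an implementation. Corollary~\ref{cor:germ} shows that the index depends only on $\theta$ and on the germ of the map $\phi^h$ at $S$. In Theorem~\ref{thm:cycles} we return to the setting of \cite{srz}. We compute the index from (i) and (ii) without (iii), and we decide exactly when it equals $RA$. If (iii) holds, we determine the index up to shift equivalence over any commutative ring, without the ANR assumption.

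Several earlier ideas enter the proofs. The index of the flow itself was obtained from a discretization in \cite{m-rm} and, for variable steps, in \cite{mmw}. For index pairs of the flow, the relation to the index of $\Pi$ is the subject of \cite{mrs}, and Lemma~\ref{lem:section} is a version of it. We compare index pairs by the maps of Robbin and Salamon \cite{rs}; see also \cite{morita}. Mapping tori and telescopes of index maps were studied in \cite{w}. The Mayer--Vietoris argument for Corollary~\ref{cor:window} is of the kind used in \cite{bh}. A different way of avoiding long integration, based on isolating blocks, is developed in \cite{mswa}.

Section~\ref{sec:basic} fixes the notation. The results are stated in Section~\ref{sec:main}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the remaining results in Section~\ref{sec:rest}. Appendix~\ref{sec:app} contains proofs of two essentially known facts in the form we need.

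\section{Basic notation and terminology}
\label{sec:basic}

\subsection{Topology and algebra}
For a pair $(N,L)$ we regard $N/L$ as the set $(N\setminus L)\cup\{\ast\}$ with the quotient topology; the base point $\ast$ is isolated if $L=\emptyset$. Quotient maps are denoted by $q$. Maps and homotopies of pointed spaces preserve base points. By $H$ we mean singular homology with coefficients in a commutative ring $\K$, and for a pointed space $E$ we write $H(E)$ for $H(E,\ast)$. For a pair of compact ANRs, $q_*\colon H(N,L)\to H(N/L)$ is an isomorphism.

Endomorphisms $e$ and $e'$ in a category are \emph{shift equivalent} if there are morphisms $\gamma$, $\delta$ and an integer $r\geq0$ such that
\begin{equation}
\label{eq:se}
\gamma e=e'\gamma,\qquad \delta\gamma=e^r,\qquad \gamma\delta=e'^r,
\end{equation}
and $e\delta=\delta e'$. This is an equivalence relation. The equations \eqref{eq:se} alone imply shift equivalence. Indeed, $\delta':=e^r\delta=\delta\gamma\delta=\delta e'^r$ satisfies $e\delta'=\delta\gamma e\delta=\delta e'\gamma\delta=\delta'e'$, and \eqref{eq:se} holds with $\delta'$ and $2r$. For self-maps of pointed spaces, shift equivalence is understood in the homotopy category.

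Let $e$ be an endomorphism of a graded module $V$ and set $\gker e:=\bigcup_j\ker e^j$. By $\varinjlim e$ we denote the automorphism induced by $e$ on the direct limit of the sequence $V\xrightarrow{e}V\xrightarrow{e}\cdots$. If $\K$ is a field and $\overline e$ is induced by $e$ on $V/\gker e$, the \emph{Leray reduction} $Re$ is the restriction of $\overline e$ to $\bigcap_j\im\overline e^{\,j}$. Shift equivalent endomorphisms have conjugate direct limits and conjugate Leray reductions. If $\dim V<\infty$ then $Re=\overline e$.

\subsection{Index pairs and the Conley index}
Throughout, $X$ is a locally compact metrizable space and $\phi$ is a local dynamical system (a local flow) on $X$. Both for $\phi$ and for a continuous map $f$ defined on an open subset of $X$, $\Inv N$ is the union of all full trajectories contained in $N$. A set $S$ is \emph{isolated invariant} if $S=\Inv N\subset\interior N$ for some compact $N$.

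As in \cite{srz}, an \emph{index pair} for $S$ with respect to $f$ is a compact pair $(N,L)$ in the domain of $f$ such that
\[
S=\Inv\clos(N\setminus L)\subset\interior(N\setminus L),\quad f(L)\cap N\subset L,\quad \clos(f(N)\setminus N)\cap N\subset L.
\]
Its \emph{index map} $N/L\to N/L$ sends $x$ to $f(x)$ if $x,f(x)\in N\setminus L$, and to $\ast$ otherwise. It is continuous, and its shift equivalence class is the \emph{homotopy Conley index} $\Con(S,f)$. If $\kappa$ represents that class and $\K$ is a field, the conjugacy class of $R\kappa_*$ is the \emph{homological Conley index} $CH(S,f)$.

We use the following form of the existence theorem for index pairs of flows (see \cite[Ch.\,I, Thm.\,5.1]{ryb}, \cite{sal}, and \cite[Prop.\,2.2]{srz}).

\begin{prop}
\label{prop:flow}
Every neighborhood of an isolated invariant set $S$ of $\phi$ contains a compact pair $(N',L')$ such that $S=\Inv_\phi\clos(N'\setminus L')\subset\interior(N'\setminus L')$ and the formula
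\[
\psi^t(x):=\begin{cases}\phi(x,t),&\text{if $\phi(x,[0,t])\subset N'\setminus L'$,}\\ \ast,&\text{otherwise}\end{cases}
\]
defines a continuous semi-dynamical system on $N'/L'$.\qed
\end{prop}

A \emph{step-size} is a continuous function $h\colon X\to(0,\infty)$, and the corresponding \emph{discretization} is $\phi^h(x):=\phi(x,h(x))$. If $h$ is constant, $\phi$ and $\phi^h$ have the same isolated invariant sets \cite[Thm.\,1]{m-rm}.

\subsection{Sections and Poincar\'e maps}
Fix a continuous map $\theta\colon X\to\R/\Z$ and write $N_a:=N\cap\theta^{-1}(a+\Z)$ for $N\subset X$. Let $\Delta$ be the continuous real function on the domain of $\phi$ determined by
\[
\Delta(x,0)=0,\qquad \theta(\phi(x,t))=\theta(x)+\Delta(x,t)\bmod1.
\]
It satisfies $\Delta(x,t+s)=\Delta(x,t)+\Delta(\phi(x,t),s)$. We put $\Delta_h(x):=\Delta(x,h(x))$. The system is \emph{rotating} with respect to $\theta$ if $\Delta(x,t)>0$ for $t>0$.

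Let $S$ be an isolated invariant set of $\phi$. A \emph{section of $S$ in the class of $\theta$} is a map $\omega=\theta+\xi\bmod1$, where $\xi$ is a continuous real function on an open neighborhood $U$ of $S$, such that the restriction of $\phi$ to $U$ is rotating with respect to $\omega$. For $x\in U$ and $s\geq0$, let $T_s(x)$ be the time in which $\omega$ grows by $s$ along the trajectory of $x$ in $U$. The function $(x,s)\mapsto T_s(x)$ is continuous on an open subset of $U\times[0,\infty)$ \cite[Prop.\,2.5]{srz}, and by compactness of $S$ that subset contains $S\times[0,\infty)$. The \emph{Poincar\'e map} is $\Pi(x):=\phi(x,T_1(x))$, considered in $\omega^{-1}(0)$. The set $S_\omega:=S\cap\omega^{-1}(0)$ is isolated invariant for $\Pi$ \cite[Prop.\,2.6]{srz}. For a rotating system one can take $\omega=\theta$, and then $S_\omega=S_0$.

The existence of a section can be read from the discretization. The following criterion goes back to \cite{schw} (see also \cite{fried}) and is proved in Appendix~\ref{sec:app}.

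\begin{prop}
\label{prop:exists}
The set $S$ has a section in the class of $\theta$ if and only if there is a $j\geq1$ such that $\sum_{i<j}\Delta_h((\phi^h)^i(x))>0$ for all $x\in S$.
\end{prop}

\subsection{Coverings and telescopes}
For $N\subset X$ set
\[
\w N:=\{(x,\ell)\in N\times\R\colon\theta(x)=\ell\bmod1\}.
\]
We call $\ell$ the \emph{height} of $(x,\ell)$, and we define
\[
\sigma(x,\ell):=(x,\ell-1),\qquad \w\phi((x,\ell),t):=(\phi(x,t),\ell+\Delta(x,t)).
\]
For an interval $J$, the subscript $J$ denotes the set of points with height in $J$, together with the base point if there is one. The subscripts $\ell$, $\leq\ell$, and $\geq\ell$ are used similarly, and $E^-:=E_{\leq0}$ is the \emph{lower half} of $E$.

If $E=N/L$ for a compact pair in $X$, we put $\w E:=\w N/\w L$. For a compact interval $J$, the space $\w E_J=\w N_J/\w L_J$ is compact and metrizable; in particular $\w E_0=N_0/L_0$. The space $\w E$ has the weak topology with respect to the closed subspaces $\w E_{[-j,j]}$. Hence each compact subset lies in one of them, and continuity of maps and homotopies can be checked on these subspaces.

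\begin{prop}
\label{prop:lift}
Let $E$ and $E'$ be quotients of compact pairs in $X$, let $I$ be a compact metrizable space, and let $F\colon E\times I\to E'$ be continuous with $F(\ast,s)=\ast$. Let $d$ be a bounded continuous real function on $\{F\neq\ast\}$ such that $\theta(F(x,s))=\theta(x)+d(x,s)\bmod1$. Then the map $\w F\colon\w E\times I\to\w E'$, equal to $(F(x,s),\ell+d(x,s))$ at $((x,\ell),s)$ if $F(x,s)\neq\ast$ and to $\ast$ otherwise, is continuous and commutes with $\sigma$.
\end{prop}
\begin{proof}
Continuity is clear at points not sent to $\ast$. The image of $\w E_{[-j,j]}\times I$ lies in a compact space $\w E'_J$, in which a sequence tends to $\ast$ if and only if its projection to $E'$ does. This gives continuity at the other points.
\end{proof}

From now on $f:=\phi^h$, $\w f(x,\ell):=(f(x),\ell+\Delta_h(x))$, and $(N,L)$ is an index pair with respect to $f$. We put $Z:=N/L$ and denote the index map by $g$. Its lift $\w g\colon\w Z\to\w Z$ is given by Proposition~\ref{prop:lift} with $d=\Delta_h$.

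The \emph{mapping telescope} $\T$ of $\w g$ is obtained from $\w Z\times[0,1]\times\{0,1,2,\dots\}$ by identifying $(y,1,j)$ with $(\w g(y),0,j+1)$ and collapsing all points $(\ast,s,j)$ to the base point. For $s<1$, the height of $((x,\ell),s,j)$ is defined as $\ell+s\Delta_h(x)$. The map $\sigma$ acts on $\T$ through the first coordinate and lowers heights by $1$. Finally, we define two $\sigma_*$-invariant submodules of $H(\w Z)$:
\[
M:=\ker(\id-\w g_*),\qquad M^\infty:=M\cap\bigcap_{j\geq0}\im\bigl(H(\w Z_{\leq-j})\to H(\w Z)\bigr).
\]

\subsection{Contiguous cycles}
These notions come from \cite{msw,srz}. For a constant $h$ set
\[
C:=\{x\in N\colon\phi(x,[0,h])\subset N\},\qquad B:=\{x\in L\colon\phi(x,[0,h])\subset L\}.
\]
If $u$ is a chain in $N_0$ and $j\in\Z$, then $u\times j$ is its copy at height $j$. A pair $(u,v)$ of cycles of $(N_0,L_0)$ is \emph{contiguous} if
\begin{equation}
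\label{eq:cont}
u\times0-v\times1=\partial z+z'
\end{equation}
for some chains $z$ in $\w N_{[0,1]}$ and $z'$ in $\w L_{[0,1]}$. It is \emph{$h$-movable} if $z$ can be chosen in $\w C_{[0,1]}$ and $z'$ in $\w B_{[0,1]}$. In that case $u$ and $v$ are cycles of $(C_0,B_0)$, because chains at heights $0$ and $1$ cannot cancel in \eqref{eq:cont} or in its boundary.

\section{The main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $S$ be an isolated invariant set of $\phi$ and let $\Pi$ be the Poincar\'e map of a section $\omega$ of $S$ in the class of $\theta$. Let $h$ be any step-size and let $(N,L)$ be any index pair for $S$ with respect to $\phi^h$.
\begin{itemize}
\item[(a)] $\Con(S_\omega,\Pi)$ is the shift equivalence class of $\sigma\colon\T^-\to\T^-$.
\item[(b)] If $\Delta_h<1$ on $N$, it is also the class of $\sigma\w g\colon\w Z^-\to\w Z^-$.
\item[(c)] For every ring $\K$ we have $H(\w Z)=M\oplus\gker\w g_*$, and $\sigma_*|_M$ is conjugate to $\varinjlim\kappa_*$, where $\kappa$ represents $\Con(S_\omega,\Pi)$.
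\item[(d)] If $\K$ is a field then $CH(S_\omega,\Pi)$ is the conjugacy class of $\sigma_*|_{M^\infty}$. If, moreover, $\dim M<\infty$ then $M^\infty=M$.
\end{itemize}
\end{theorem}

The spaces in the theorem are not compact. For finite complexes, however, a compact part suffices to find the homological index.

\begin{corollary}
\label{cor:window}
In the setting of Theorem~\ref{thm:main}, let $\K$ be a field and let $N$ be a finite CW complex with subcomplexes $L$ and $N_0$. Put $m:=\dim H(N_0,L_0)$ and choose an integer $k\geq1$ such that $|\Delta_h|\leq k$ on $N$. Let
\[
i,\ i',\ i''\colon H(\w Z_0)\to H(\w Z_{[-k-m,k+m]})
\]
be induced by the inclusion, by $\sigma$, and by $\w g$, respectively, and let $V:=\ker(i-i'')$. Then $i(v)\mapsto i'(v)$ is a well-defined automorphism of $i(V)$, and its conjugacy class is $CH(S_\omega,\Pi)$.
\end{corollary}

The flow enters Theorem~\ref{thm:main} only through $\phi^h$ and the choice of its lift. The index does not depend even on that choice.

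\begin{corollary}
\label{cor:germ}
Let $S$ be isolated invariant for two local dynamical systems $\phi$ and $\phi'$ on $X$, and let it have a section in the class of $\theta$ in each of them. If $\phi^h=(\phi')^{h'}$ near $S$ for some step-sizes $h$ and $h'$, then the two Poincar\'e maps have the same homotopy Conley index.
\end{corollary}

In the next two results $\phi$ is rotating, $\omega=\theta$, $h$ is constant, and $(N,L)$ is an arbitrary index pair for $S$ with respect to $\phi^h$. By $\rho\colon H(N_0/L_0)\to H(\w Z)$ we denote the map induced by the inclusion.

\begin{theorem}
\label{thm:cycles}
Let $u_1,\dots,u_m$ be homogeneous cycles of $(N_0,L_0)$ and let $A=[a_{ij}]$ be a graded matrix over $\K$ such that the pairs $(u_j,\sum_ia_{ij}u_i)$ are contiguous. Let $\eta\colon\K^m\to H(N_0/L_0)$ send the $j$-th basis vector to $q_*[u_j]$.
\begin{itemize}
\item[(a)] Let $\K$ be a field, let $\eta$ be onto, and set $W:=(\rho\eta)^{-1}(\gker\w g_*)$. Then $A$ induces an automorphism of $\K^m/W$, and its conjugacy class is $CH(S_0,\Pi)$. This class is that of $RA$ if and only if $W=\gker A$.
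\item[(b)] If the pairs are $h$-movable and $\eta$ is bijective, then $A$ is shift equivalent over $\K$ to $\kappa_*$, where $\kappa$ represents $\Con(S_0,\Pi)$.
\item[(c)] If the pairs are $h$-movable, $\K$ is a field, and $\eta$ is injective, then $RA$ is conjugate to the restriction of $R\kappa_*$ to an invariant subspace.
\end{itemize}
\end{theorem}

If $\K$ is a field and $N_0$, $L_0$ are ANRs, part (b) yields \cite[Thm.\,3.1]{srz}. The following result strengthens \cite[Cor.\,3.1]{srz}.

\begin{corollary}
\label{cor:homotopy}
Let $F_a\colon(N_0,L_0)\to(C_a,B_a)$, $a\in[0,1]$, be maps such that $(x,a)\mapsto F_a(x)$ is continuous and $F_0(x)=x$. Then the self-map of $N_0/L_0$ induced by $F_1$ represents $\Con(S_0,\Pi)$.
\end{corollary}

In the first two examples $X=\R\times\R/\Z$, $\theta$ is the second coordinate, $\dot\theta=1$, $h$ is constant, and $\K$ is a field.

\begin{example}
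\label{ex:1}
Let $N=[0,h/2]\times\R/\Z$ and $L=\emptyset$. For $\dot x=1$ this is an index pair for the empty set, so the index is $0$. For $\dot x=h/4-x$ it is an index pair for an attracting periodic trajectory, and the index is $\id_\K$ in degree $0$. Thus $N$, $L$, and $\theta$ do not determine the index. In both systems a point $u\in N_0$ satisfies (i) and (ii) of Section~\ref{sec:intro} with $A=[1]$, so (iii) cannot be deleted from the theorem of \cite{srz}.
\end{example}

\begin{example}
\label{ex:2}
For $\dot x=x$ take $N=[-1,1]\times\R/\Z$ and $L=\{-1,1\}\times\R/\Z$. Here $B=\emptyset$, so the generator of $H_1(N_0,L_0)$ is not represented in any $h$-movable pair, and the theorem of \cite{srz} does not apply. Since $H(\w Z)=\K$ in degree $1$ and $\w g_*=\sigma_*=\id$, Theorem~\ref{thm:main} gives the index $\id_\K$ in degree $1$.
\end{example}

\begin{example}
Let $S=X$ be the suspension of the torus automorphism $\left[\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right]$. The homological indices for $k=2$ and $k=4$ agree over every field. Theorem~\ref{thm:main}\,(c) with $\K=\Z$ distinguishes the two systems, since in degree $1$ the cokernel of $\sigma_*-\id$ on $M$ is $\Z\oplus\Z/k$.
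\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{An outline of the proof}
\
\par\noindent\textbf{1st step.} We take a small index pair $(N',L')$ of the flow and compare $Z$ with $Y=N'/L'$ by maps which move points along trajectories. Their lifts change heights by bounded amounts.
\par\noindent\textbf{2nd step.} The lower half of $\w Y$ deforms onto a section, and $\sigma$ becomes a representative of the index of $\Pi$.
\par\noindent\textbf{3rd step.} On $Y$ the discretization is homotopic to the identity. We deduce that $\T$ is homotopy equivalent to $\w Y$, equivariantly and with bounded changes of height. Such an equivalence gives a shift equivalence of the lower halves, which proves (a). The other parts follow from the first two steps.

\subsection{An auxiliary index pair}
\label{ssec:aux}
Let $S$ be an isolated invariant set of a map $f$. A \emph{truncation} of $f$ at $S$ is a continuous pointed self-map $g_1$ of $N^1/L^1$, where $(N^1,L^1)$ is a compact pair with $S\subset\interior(N^1\setminus L^1)$, such that
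\begin{itemize}
\item[(T1)] $g_1(x)\in\{f(x),\ast\}$ for $x\neq\ast$, and $g_1(x)\neq\ast$ for $x\in S$,
\item[(T2)] for every neighborhood $V$ of $S$ there is a $u\geq1$ such that $g_1^{2u}(x)\neq\ast$ implies $g_1^u(x)\in V$.
\end{itemize}
Index maps are truncations. Indeed, a limit of midpoints of longer and longer trajectory pieces in $N\setminus L$ has a full trajectory in $\clos(N\setminus L)$, so it belongs to $S$. The next lemma adapts \cite[Thm.\,6.3]{rs} and is proved in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:compare}
If $g_1$ and $g_2$ are truncations of $f$ at $S$, there are an $n\geq1$ and continuous pointed maps $\alpha\colon N^1/L^1\to N^2/L^2$ and $\beta\colon N^2/L^2\to N^1/L^1$ such that
\[
\alpha g_1=g_2\alpha,\quad g_1\beta=\beta g_2,\quad \beta\alpha=g_1^{2n},\quad \alpha\beta=g_2^{2n}.
\]
Whenever $\alpha(x)$ or $\beta(x)$ differs from $\ast$, it is equal to $f^n(x)$, and $f^j(x)\in N^1\cup N^2$ for $0\leq j<n$. In particular, every truncation represents $\Con(S,f)$.
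\end{lemma}

We return to $f=\phi^h$. Choose $(N',L')$ and $\psi$ as in Proposition~\ref{prop:flow}, with $N'\subset N\cap U$ so small that $T_s(x)$ is defined for all $x\in N'$ and $s\in[0,1]$. Put $Y:=N'/L'$. If $t(x,s)\geq0$ is continuous on $N'\times I$, where $I$ is compact metrizable, then $(x,s)\mapsto\psi^{t(x,s)}(q(x))$ induces a continuous map $Y\times I\to Y$. Proposition~\ref{prop:lift} applies to it, because $\Delta$ is bounded on trajectory segments in $N'$ of bounded duration. In this way we obtain the lift $\w\psi$, the homotopy
\[
p_s(x):=\psi^{sh(x)}(x),\qquad s\in[0,1],
\]
from $\id$ to $p:=p_1$, and its lift $\w p_s$.

The map $p$ is a truncation of $f$. Condition (T2) follows by the compactness argument above, as $h$ is bounded away from $0$ on $N'$. Lemma~\ref{lem:compare} for $g$ and $p$ gives $n$, $\alpha\colon Z\to Y$, and $\beta\colon Y\to Z$. By Proposition~\ref{prop:lift} these maps have lifts with $\w\alpha(y),\w\beta(y)\in\{\w f^n(y),\ast\}$, and
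\begin{equation}
\label{eq:ab}
\w\alpha\w g=\w p\w\alpha,\quad \w g\w\beta=\w\beta\w p,\quad \w\beta\w\alpha=\w g^{2n},\quad \w\alpha\w\beta=\w p^{2n}.
\end{equation}

\subsection{Bounded maps}
Consider pointed spaces with a height function off the base point and a pointed homeomorphism $\sigma$ lowering heights by $1$, such as $\w Z$, $\w Y$, and $\T$. A map $F$ between them is \emph{bounded} if it commutes with $\sigma$ and there is a constant $c$ such that the heights of $y$ and $F(y)$ differ by at most $c$ whenever $F(y)\neq\ast$. A homotopy is bounded if it consists of bounded maps with a common constant. All lifts constructed above are bounded, and $\w p$ is boundedly homotopic to the identity.

\begin{lemma}
\label{lem:bounded}
If $E$ and $E'$ are boundedly homotopy equivalent, then the restrictions of $\sigma$ to $E^-$ and to $E'^-$ are shift equivalent.
\end{lemma}
\begin{proof}
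Let $P\colon E\to E'$ and $Q\colon E'\to E$ be the equivalences. Let the integer $c$ be a constant for them and for the homotopies $QP\simeq\id$ and $PQ\simeq\id$. The maps $\gamma=\sigma^cP$ and $\delta=\sigma^cQ$ preserve the lower halves and commute with $\sigma$. The two homotopies, composed with $\sigma^{2c}$, also preserve the lower halves, and they join $\delta\gamma$ and $\gamma\delta$ to $\sigma^{2c}$.
\end{proof}

\subsection{The section}
\label{ssec:section}

\begin{lemma}
\label{lem:section}
The map $\sigma\colon\w Y^-\to\w Y^-$ represents $\Con(S_\omega,\Pi)$.
\end{lemma}
\begin{proof}
The map $(x,\ell)\mapsto(x,\ell+\xi(x))$ is a bounded homeomorphism of $\w Y$ onto the analogous space defined by $\omega$, and it commutes with the lifts of $\psi$. By Lemma~\ref{lem:bounded} we may therefore measure heights in $\w Y$ by $\omega$. We do so in this proof, so that heights strictly increase along $\w\psi$.

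For $s\geq0$ let $\Psi^s(y)$ be the point of the $\w\psi$-trajectory of $y$ whose height exceeds that of $y$ by $s$, and let $\Psi^s(y)=\ast$ if there is none. For $s\in[0,1]$ this is the lift of $x\mapsto\psi^{T_s(x)}(x)$, so it is continuous in $(y,s)$. Since $\Psi^{s+s'}=\Psi^s\Psi^{s'}$, the map $\Psi$ is continuous on $\w Y\times[0,\infty)$. The formula
\[
((x,\ell),\mu)\mapsto\Psi^{-\mu\ell}(x,\ell),\qquad\mu\in[0,1],
\]
defines a strong deformation retraction of $\w Y^-$ onto $K:=\w Y_0$. It is continuous at $\ast$ on each $\w Y_{[-j,0]}$, because $-\mu\ell$ is bounded there. Denote the final retraction by $\varrho$ and set $\kappa:=\varrho\sigma|_K$. Then
\begin{equation}
\label{eq:rho}
\varrho\sigma=\kappa\varrho,
\end{equation}
so $\sigma$ on $\w Y^-$ is conjugate to $\kappa$ in the homotopy category.

The space $K$ is the quotient of the pair $(N'\cap\omega^{-1}(0),L'\cap\omega^{-1}(0))$, and $\kappa(x)=\psi^{T_1(x)}(x)$. Thus $\kappa$ satisfies (T1) with respect to $\Pi$ and $S_\omega$. The time $T_1$ has a positive lower bound $t_0$ on $N'$. If $\kappa^{2u}(x)\neq\ast$, the trajectory of $\kappa^u(x)$ stays in $N'\setminus L'$ during $[-ut_0,ut_0]$, and (T2) follows by compactness. By Lemma~\ref{lem:compare}, $\kappa$ represents $\Con(S_\omega,\Pi)$.
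\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(a)}
By Lemmas~\ref{lem:bounded} and \ref{lem:section}, it suffices to show that $\T$ and $\w Y$ are boundedly homotopy equivalent. For $s\in[0,1]$ and integers $j\geq0$ define
\begin{align*}
P&\colon\T\to\w Y,& P(y,s,j)&:=\w p_s\w\alpha(y),\\
Q_{j+s}&\colon\w Y\to\T,& Q_{j+s}(w)&:=(\w\beta\w p_{1-s}(w),s,j).
\end{align*}
The first equation in \eqref{eq:ab} shows that $P$ is well defined. By the second one,
\[
(\w\beta(w),1,j)=(\w\beta\w p(w),0,j+1)\quad\text{in $\T$},
\]
so $Q_t(w)$ is well defined and continuous in $(w,t)\in\w Y\times[0,\infty)$. The map $P$ is bounded, and the maps $Q_t$ are bounded with a constant independent of $t$.

The composition $PQ_0=\w p^{2n+1}$ is boundedly homotopic to the identity. To treat $Q_0P$, put $k:=2n+1$. The formula
\[
((y,s,j),\mu)\mapsto Q_{\mu(j+s+k)}P(y,s,j),\qquad\mu\in[0,1],
\]
respects the identifications in $\T$. It is a bounded homotopy from $Q_0P$ to the map
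\begin{equation}
\label{eq:end}
(y,s,j)\mapsto(\w\beta\w p_{1-s}\w p_s\w\alpha(y),s,j+k).
\end{equation}
We have $p_{1-s}p_s(x)=\psi^{t_s(x)}(x)$, where
\[
t_s(x)=sh(x)+(1-s)h\bigl(\phi(x,sh(x))\bigr).
\]
Since $t_0=t_1=h$, the linear deformation of $t_s$ to $h$ respects the identifications as well. (For a constant $h$ it is stationary.) It gives a bounded homotopy from \eqref{eq:end} to the map
\[
(y,s,j)\mapsto(\w\beta\w p\w\alpha(y),s,j+k)=(\w g^k(y),s,j+k).
\]
This last map is joined to the identity by the bounded homotopy
\[
((y,s,j),\mu)\mapsto(\w g^i(y),s+\mu-i,j+i),\qquad i=\lfloor s+\mu\rfloor,\quad\mu\in[0,k].
\]
Hence $Q_0P$ is boundedly homotopic to the identity.\qed

\subsection{Proof of Theorem~\ref{thm:main}\,(b)}
Choose $d\in[0,1)$ such that $\Delta_h\leq d$ on $N$. Then $e:=\sigma\w g$ maps $\w Z^-$ into itself. For a large integer $c\geq n$, consider
\[
\gamma:=\sigma^c\w\alpha\colon\w Z^-\to\w Y^-,\qquad\delta:=\sigma^c\w\beta\colon\w Y^-\to\w Z^-.
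\]
By \eqref{eq:ab} we have $\gamma e=\sigma^{c+1}\w p\w\alpha\simeq\sigma\gamma$ and $\gamma\delta=\sigma^{2c}\w p^{2n}\simeq\sigma^{2c}$. Both homotopies take values in $\w Y^-$ if $c$ is large.

Concatenating the homotopies $\w g^j\w\beta\w p_s\w\alpha$ for $0\leq j<2c-2n$, we join $\w\beta\w\alpha$ to $\w g^{2c}$. The resulting homotopy raises heights by at most $2cd+c_0$, where $c_0$ is a constant for $\w\beta\w p_s\w\alpha$ and does not depend on $c$. If $c$ is so large that $2cd+c_0\leq2c$, then $\delta\gamma\simeq e^{2c}$ in $\w Z^-$. Thus \eqref{eq:se} holds, and Lemma~\ref{lem:section} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}\,(c) and (d)}
Since $\w p_*=\id$, the equations \eqref{eq:ab} give
\[
\w\alpha_*\w\beta_*=\id,\qquad\w g_*\w\beta_*=\w\beta_*,\qquad\w\alpha_*\w g_*=\w\alpha_*,\qquad\w\beta_*\w\alpha_*=\w g_*^{2n}.
\]
It follows that $\w\beta_*$ maps $H(\w Y)$ isomorphically onto $M$, that
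\begin{equation}
\label{eq:ker}
\ker\w\alpha_*=\gker\w g_*,
\end{equation}
and that $H(\w Z)=M\oplus\gker\w g_*$. The isomorphism commutes with $\sigma_*$.

Measure heights in $\w Y$ by $\omega$, and let $\lambda\colon H(K)\to H(\w Y)$ be induced by the inclusion. The module $H(\w Y)$ is the direct limit of the modules $H(\w Y_{\leq j})$. The isomorphisms $(\varrho\sigma^j)_*\colon H(\w Y_{\leq j})\to H(K)$ turn both the bonding maps and $\sigma_*$ into $\kappa_*$, by \eqref{eq:rho}. Hence $\sigma_*$ on $H(\w Y)$ is conjugate to $\varinjlim\kappa_*$, which proves (c). Moreover,
\begin{equation}
\label{eq:lambda}
\lambda\kappa_*=\sigma_*\lambda,\qquad\ker\lambda=\gker\kappa_*,\qquad\sigma_*^j(\im\lambda)=\im\bigl(H(\w Y_{\leq-j})\to H(\w Y)\bigr)
\end{equation}
for $j\in\Z$.

Let $\K$ be a field. By \eqref{eq:lambda}, $R\kappa_*$ is conjugate to the restriction of $\sigma_*$ to the space of classes which have representatives in $\w Y_{\leq-j}$ for every $j$. Since $\w\alpha$ and $\w\beta$ are bounded, $\w\beta_*$ maps this space onto $M^\infty$.

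Finally, the spaces $M_j:=M\cap\im(H(\w Z_{\leq j})\to H(\w Z))$ increase with $j$, exhaust $M$, and satisfy $\sigma_*M_j=M_{j-1}$. If $\dim M<\infty$, they all coincide, so $M^\infty=M$.\qed

\section{Proofs of the remaining results}
\label{sec:rest}

\subsection{Proof of Corollary~\ref{cor:window}}
If the finite endpoints of a closed interval $J$ are integers, then $\w Z_J$ is a subcomplex of the CW complex $\w Z$. Hence Mayer--Vietoris sequences are available. Let $\rho\colon H(\w Z_0)\to H(\w Z)$ be induced by the inclusion.

First we show that $M\subset\im\rho$. A class in $H(\w Y)$ has representatives at arbitrarily large heights, because $\Psi^s\simeq\id$. As $\w\beta$ is bounded, each class in $M$ comes from $\w Z_{\geq j}$ for every $j$. It also comes from $\w Z_{\leq j}$ for large $j$. By the Mayer--Vietoris sequence it comes from $\w Z_j$ for all large $j$. Thus any finite dimensional subspace of $M$ lies in $\sigma_*^{-j}(\im\rho)$ for some $j$. Consequently $\dim M\leq m$ and $M\subset\sigma_*^{-j}(\im\rho)$ for some $j$. Since $\sigma_*M=M$, we get $M\subset\im\rho$.

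Next, let $W_j$ be the kernel of $H(\w Z_0)\to H(\w Z_{[0,j]})$. The sequence of $\w Z_{[0,1]}\cup\w Z_{[1,j+1]}$ shows that $v\in W_{j+1}$ if and only if $v$ is homologous in $\w Z_{[0,1]}$ to the copy at height $1$ of some element of $W_j$. Hence $W_j=W_{j+1}$ implies $W_{j+1}=W_{j+2}$, and the increasing sequence $W_j$ is constant for $j\geq m$. The same holds for the intervals $[-j,0]$.

Suppose that a class in $H(\w Z_{[-k,k]})$ vanishes in $H(\w Z)$. By the sequence of $\w Z_{[-k,k]}\cup(\w Z_{\leq-k}\vee\w Z_{\geq k})$, it is the sum of a class from $\w Z_k$ vanishing in $\w Z_{\geq k}$ and a class from $\w Z_{-k}$ vanishing in $\w Z_{\leq-k}$. By the previous paragraph, it vanishes already in $\w Z_{[-k-m,k+m]}$.

The maps $i$, $i'$, and $i''$ factor through $H(\w Z_{[-k,k]})$. Therefore the map to $H(\w Z)$ is injective on the sum of their images, and it turns them into $\rho$, $\sigma_*\rho$, and $\w g_*\rho$. It follows that $V=\rho^{-1}(M)$ and that both $i(V)$ and $i'(V)$ are mapped isomorphically onto $M$. So $i(V)=i'(V)$, and $i(v)\mapsto i'(v)$ corresponds to $\sigma_*|_M$. It remains to apply Theorem~\ref{thm:main}\,(d).\qed

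\subsection{Proof of Corollary~\ref{cor:germ}}
Construct $(Y,p)$ for $\phi$ and $(Y',p')$ for $\phi'$ as in Subsection~\ref{ssec:aux}, with $N$ replaced by a compact neighborhood of $S$ on which the two discretizations agree. Then $p$ and $p'$ are truncations of the same map $f$. Take $\alpha\colon Y\to Y'$ and $\beta\colon Y'\to Y$ from Lemma~\ref{lem:compare}, and lift them by means of the map $\w f$ defined by $\phi$.

Let $\Delta'$ be defined by $\phi'$. The function $\nu:=\Delta_h-\Delta'_{h'}$ is continuous and integer valued on the neighborhood, so it is constant on trajectory segments contained in it. Thus
\[
\w\beta\w\alpha=\w p^{2n},\qquad\w\alpha\w\beta=(\w p')^{2n}\tau,\qquad\text{where }\tau(x,\ell):=(x,\ell+2n\nu(x)).
\]
By Proposition~\ref{prop:lift}, $\tau$ is a bounded homeomorphism of $\w Y'$. Up to bounded homotopy, $\w\alpha$ has the left inverse $\w\beta$ and the right inverse $\w\beta\tau^{-1}$. Hence it is a bounded homotopy equivalence, and Lemmas~\ref{lem:bounded} and \ref{lem:section} apply.\qed

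\subsection{Auxiliary maps}
From now on $\phi$ is rotating, $\omega=\theta$, and $h$ is constant. Thus $\w p=\w\psi^h$ and $\w Z_0=N_0/L_0$.

\begin{lemma}
\label{lem:hit}
Let $E$ be $\w Y$ or $\w Z$, let $D$ be a compact metrizable space, and let $\Theta\colon D\times[0,\infty)\to E$ be continuous. Assume that, as far as the values differ from $\ast$, the height of $\Theta(y,t)$ is strictly increasing in $t$, is at most $\ell$ for $t=0$, and exceeds $\ell$ for $t\geq t_1$, where $t_1$ does not depend on $y$. Let $[\Theta]_\ell(y)$ be the point $\Theta(y,t)\neq\ast$ of height $\ell$ if there is one, and $\ast$ otherwise. Then $[\Theta]_\ell\colon D\to E_\ell$ is continuous.
\end{lemma}
\begin{proof}
Let $\Theta(y,t)\neq\ast$ have height $\ell$, and let $\varepsilon>0$ be small. For $y'$ near $y$, the path $\Theta(y',\cdot)$ avoids $\ast$ on $[\max(t-\varepsilon,0),t+\varepsilon]$, starts at a height at most $\ell$, and ends above $\ell$. So it reaches the height $\ell$ in this interval, and continuity at $y$ follows.

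Now let $[\Theta]_\ell(y)=\ast$ and $y_j\to y$. Suppose that the points $[\Theta]_\ell(y_j)=\Theta(y_j,s_j)$ converge to some $w\neq\ast$. Since $s_j\leq t_1$, we get $\Theta(y,s)=w$ for a limit point $s$ of $s_j$, a contradiction. As $E_\ell$ is compact, this proves continuity at $y$.
\end{proof}

Let $\varepsilon:=\min_N\Delta_h>0$, choose an integer $c>n\max_N\Delta_h$, and put $r:=2c$. The maps $\w\alpha$, $\w\beta$, and $\w\psi^{nh}$ raise heights by less than $c$. Each map $\Theta$ used below has its values other than $\ast$ of the form $\w\phi(y,t+\mathrm{const})$, and their heights are at least $\varepsilon(t/h-2)$. Hence Lemma~\ref{lem:hit} applies for $\ell\leq r$ with $t_1:=h(3+r/\varepsilon)$, as soon as the condition at $t=0$ holds. Define
\[
\alpha_0:=\varrho\sigma^c\w\alpha\colon\w Z_0\to K,\qquad\beta_0:=\sigma^c[\w\beta\w\psi^t]_c\colon K\to\w Z_0.
\]

\begin{lemma}
\label{lem:comp}
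$\alpha_0\beta_0=\kappa^r$ and $\beta_0\alpha_0=\sigma^r[\w\beta\w\psi^t\w\alpha]_r$.
\end{lemma}
\begin{proof}
Let $y\in K$. If $\alpha_0\beta_0(y)\neq\ast$, then by \eqref{eq:ab} the point $\sigma^{-r}\alpha_0\beta_0(y)$ lies on the $\w\psi$-trajectory of $y$ at height $r$. Hence $\alpha_0\beta_0(y)=\kappa^r(y)$. Conversely, let this trajectory reach the heights $c$ and $r$, at times $t'$ and $t''$. By the choice of $c$, we have $t'>nh$ and $t''-t'>nh$. The point $w:=\w\beta\w\psi^{t'-nh}(y)$ satisfies $\w\alpha(w)=\w\psi^{t'+nh}(y)\neq\ast$. So $w\neq\ast$, its height is $c$, and $\beta_0(y)=\sigma^c(w)$. The trajectory of $\w\alpha(w)$ reaches the height $r$, and therefore $\alpha_0\beta_0(y)\neq\ast$.

Let $y\in\w Z_0$. If $\beta_0\alpha_0(y)\neq\ast$, the second equation holds at $y$ by definition. Conversely, let $\w\beta\w\psi^t\w\alpha(y)\neq\ast$ have height $r$. Then $\w\psi^t\w\alpha(y)$ lies above $c$, while $\w\alpha(y)$ lies below $c$. So the trajectory passes through $\sigma^{-c}\alpha_0(y)\neq\ast$ before the time $t$, and $\beta_0\alpha_0(y)\neq\ast$.
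\end{proof}

For $y\in\w C$ we have $q\w\phi(y,h)=\w gq(y)$, since $f(L)\cap N\subset L$. Hence
\[
\Gamma(y,jh+s):=\w g^jq\w\phi(y,s),\qquad s\in[0,h],\ j=0,1,\dots,
\]
is well defined and continuous, and it sends $\w B\times[0,\infty)$ to $\ast$. Lemma~\ref{lem:hit} gives a continuous map
\[
G:=\sigma^r[\Gamma]_r\colon(\w C_{[0,r]},\w B_{[0,r]})\to(\w Z_0,\ast),\qquad G(x,r)=q(x).
\]
It is a variant of the map $G$ of \cite[Subsec.\,4.6]{srz}.

\begin{lemma}
\label{lem:G}
As maps $(\w C_0,\w B_0)\to(\w Z_0,\ast)$, $G$ and $\beta_0\alpha_0q$ are homotopic.
\end{lemma}
\begin{proof}
For $(y,\mu)\in\w C_0\times[0,t_1]$ put
\[
\Theta((y,\mu),t):=\w\beta\w\psi^{t-\min(t,\mu)}\w\alpha\,\Gamma(y,\min(t,\mu)).
\]
Then $\sigma^r[\Theta]_r$ is a homotopy sending $\w B_0$ to $\ast$. At $\mu=0$ it equals $\beta_0\alpha_0q$ by Lemma~\ref{lem:comp}. For $\mu=t_1$ and $t\leq t_1$ we have
\[
\Theta((y,t_1),t)=\w g^{2n}\Gamma(y,t)=\Gamma(y,t+2nh).
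\]
By the choice of $c$ and $t_1$, the path $\Gamma(y,\cdot)$ can reach the height $r$ only at a time in $(2nh,t_1)$. So the homotopy ends at $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}}
Let $\iota\colon\w Z_0\to\w Z^-$ be the inclusion. Applying $\sigma$ to \eqref{eq:cont}, we get $\iota_*\eta A=\sigma_*\iota_*\eta$. Since $\alpha_0=\varrho\sigma^c\w\alpha\iota$, the equation \eqref{eq:rho} yields
\begin{equation}
\label{eq:inter}
\alpha_{0*}\eta A=\kappa_*\alpha_{0*}\eta.
\end{equation}

\emph{Proof of} (a). Put $\chi:=\lambda\alpha_{0*}\eta=\sigma_*^c\w\alpha_*\rho\eta$. Then $\ker\chi=W$ by \eqref{eq:ker}, and $\chi A=\sigma_*\chi$ by \eqref{eq:lambda} and \eqref{eq:inter}. The image of $\chi$ is finite dimensional and $\sigma_*$-invariant, so it is invariant under $\sigma_*^{-1}$ as well. As $\eta$ is onto and $\alpha_0\beta_0=\kappa^r$, it contains $\sigma_*^r(\im\lambda)$. By \eqref{eq:lambda}, it is the whole of $H(\w Y)$. Thus $A$ on $\K^m/W$ is conjugate to $\sigma_*|_M$, and Theorem~\ref{thm:main}\,(d) gives the first assertion. Since $A$ is injective on $\K^m/W$, we have $\gker A\subset W$. The second assertion follows by comparing dimensions.

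\emph{Proof of} (b) \emph{and} (c). For $v\in\K^m$ put $u(v):=\sum_jv_ju_j$. Adding linear combinations of translates of the equations \eqref{eq:cont}, we see that $u(v)\times0$ and $u(A^rv)\times r$ are homologous in $(\w C_{[0,r]},\w B_{[0,r]})$. We apply $G$ and Lemma~\ref{lem:G} to obtain
\begin{equation}
\label{eq:power}
\beta_{0*}\alpha_{0*}\eta=\eta A^r.
\end{equation}
If $\eta$ is bijective, then $\gamma=\alpha_{0*}\eta$ and $\delta=\eta^{-1}\beta_{0*}$ satisfy \eqref{eq:se} for $A$ and $\kappa_*$, by \eqref{eq:inter}, \eqref{eq:power}, and Lemma~\ref{lem:comp}. This proves (b).

Under the assumptions of (c), the restriction of $A$ to $V:=\bigcap_j\im A^j$ is an automorphism conjugate to $RA$. By \eqref{eq:power} and \eqref{eq:inter}, $\alpha_{0*}\eta$ embeds $V$ equivariantly into $H(K)$. Since $\kappa_*$ is bijective on the image, the image embeds into the domain of $R\kappa_*$.\qed

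\subsection{Proof of Corollary~\ref{cor:homotopy}}
Let $e$ be the self-map of $N_0/L_0$ induced by $F_1$. The maps $x\mapsto(F_a(x),a)$ form a homotopy $(N_0,L_0)\to(\w C_{[0,1]},\w B_{[0,1]})$ from $x\mapsto(x,0)$ to $x\mapsto(F_1(x),1)$. Composing it with $\sigma$, we get $\sigma\iota\simeq\iota e$, hence $\alpha_0e\simeq\kappa\alpha_0$. Iterating it, we join $x\mapsto(x,0)$ to $x\mapsto(F_1^r(x),r)$ in $(\w C_{[0,r]},\w B_{[0,r]})$. Here $(C_0,B_0)=(N_0,L_0)$, because $F_0=\id$. Composition with $G$ and Lemma~\ref{lem:G} give $\beta_0\alpha_0\simeq e^r$. Together with $\alpha_0\beta_0=\kappa^r$, this is \eqref{eq:se}.\qed

\appendix
\section{}
\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:exists}}
Suppose that $\omega=\theta+\xi$ is a section. The increment of $\omega$ in one step has a positive lower bound on $S$, and $\xi$ is bounded on $S$. So the sums in the statement are positive for large $j$.

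Conversely, if they are positive on $S$ for some $j$, then compactness and the additivity of $\Delta$ imply that $\Delta(x,t)\to\infty$ as $t\to\infty$, uniformly on $S$. Choose $t_0>0$ such that the open set $U:=\{x\colon\Delta(x,t_0)\text{ is defined and positive}\}$ contains $S$, and put
\[
\xi(x):=\frac1{t_0}\int_0^{t_0}\Delta(x,s)\,ds.
\]
If $t>0$ and $\phi(x,[0,t])\subset U$, the increment of $\theta+\xi$ along this segment is
\[
\Delta(x,t)+\xi(\phi(x,t))-\xi(x)=\frac1{t_0}\int_0^t\Delta(\phi(x,s),t_0)\,ds>0.
\]
Hence $\theta+\xi$ is a section.\qed

\subsection{Proof of Lemma~\ref{lem:compare}}
The sets $D_i:=\{x\in N^i\setminus L^i\colon g_i(x)\neq\ast\}$ are neighborhoods of $S$. If (T2) holds for some $u$, it holds for all larger ones. So we can choose one $u$ which works for both maps and $V=D_1\cap D_2$. Write $[j,k)_i$ for the condition that $f^l(x)\in D_i$ for $j\leq l<k$. Then
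\begin{equation}
\label{eq:mid}
[j,j+2u)_i\quad\text{implies}\quad f^{j+u}(x)\in D_1\cap D_2.
\end{equation}
Put $n:=3u$. Define $\alpha(x):=f^n(x)$ if $[0,2u)_1$ and $[u,3u)_2$ hold, and $\alpha(x):=\ast$ otherwise. Define $\beta$ symmetrically.

On the open set $O:=\{g_1^{2u}\neq\ast\}$ we have $\alpha=g_2^{2u}f^u$, so $\alpha$ is continuous there. Outside $O$ it equals $\ast$. Suppose that $x_j\to x\notin O$ and that $\alpha(x_j)$ tends to a point other than $\ast$. We may assume that $x_j\in O$ and $f^u(x_j)\to w$ in $N^2/L^2$. Then $g_2^{2u}(w)\neq\ast$, hence $g_2^u(w)\in D_1\cap D_2$. The points $g_1^{2u}(x_j)=g_2^u(f^u(x_j))$ tend to $g_2^u(w)$ in $X$, and therefore also in $N^1/L^1$. Thus $g_1^{2u}(x)\neq\ast$, a contradiction. So $\alpha$ is continuous.

We have $\alpha g_1(x)\neq\ast$ exactly when $[0,2u+1)_1$ and $[u+1,3u+1)_2$ hold, and $g_2\alpha(x)\neq\ast$ exactly when $[0,2u)_1$ and $[u,3u+1)_2$ hold. These conditions are equivalent by \eqref{eq:mid}, so $\alpha g_1=g_2\alpha$. Next, $\beta\alpha(x)\neq\ast$ exactly when $[0,2u)_1$, $[u,5u)_2$, and $[4u,6u)_1$ hold. By \eqref{eq:mid} this is equivalent to $[0,6u)_1$, so $\beta\alpha=g_1^{2n}$. The remaining assertions follow by symmetry and from the definitions.\qed

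\end{document}
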